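\documentclass[12pt]{article}
\usepackage{amsmath}
\def\rd{{\rm d}}
\def\ri{{\rm i}}

\begin{document}

\title{Corner and Curvature Corrections to the Surface Tension of a
Metal-Electrolyte Boundary: Exact Results in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional two-component plasma is studied in contact with a large
ideal-conductor electrode of arbitrary piecewise smooth shape.
The potential-dependent part of the grand potential is obtained one order
beyond the surface tension. The contributions of a corner of any angle and of
the curvature are single integrals, valid at any applied potential and in the
whole stability range of temperatures. They follow from the angular
quantization of the sine-Gordon theory and are tested by independent
calculations at high temperature, at the collapse point and at large potential.
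\end{abstract}

\section{Introduction}
The two-dimensional (2D) two-component plasma is a classical gas of point
charges $\pm1$ with logarithmic interaction. Its bulk thermodynamics is known
at all inverse temperatures $\beta<2$, where it is stable \cite{ST}.
\v Samaj and Jancovici \cite{SJ}, quoted below as SJ, computed its surface
tension $\gamma$ at a straight ideal-conductor electrode, as a function of the
potential difference $\varphi$ between the bulk and the electrode. This gives
the grand potential, and hence the charge stored in the double layer, to
leading order in the length of the electrode. In the present paper we allow the
electrode to have corners and curvature, and we determine the
$\varphi$-dependence of the next term, which is of order unity. The results are
eqs.~(\ref{C}) and (\ref{B}). They also give the potential dependence of the
first moment of the density profile at a straight wall, whose zeroth moment is
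the result of SJ.

Later exact work at general $\beta$ has dealt with straight walls: the surface
tension at an ideal dielectric \cite{S01}, the energy of the general integrable
boundary \cite{BPT}, and the capacity and asymptotic profiles of the double
layer \cite{SB}. For other shapes one knows universal logarithmic terms
\cite{CP,JT}, which do not depend on $\varphi$; a recent study of such terms for
a one-component gas in a polygon is \cite{Li}. The $\varphi$-dependent shape
corrections are known in mean-field theory \cite{Dup,BS,OHW}, and at $\beta=2$
they are accessible through free fermions \cite{CJ,JT}. To our knowledge they
have not been obtained at intermediate temperatures.

We use the continuum form of Baxter's corner transfer matrix \cite{Baxter}.
Its free-field representation is due to Lukyanov \cite{Luk,BL}. Boundary states
in such representations were introduced for the XXZ chain by Jimbo et al.\
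\cite{JKKKM}, and for the sine-Gordon model by Hou et al.\ \cite{Hou}, who used
them for form factors. The closest precedents of our calculation are on the
lattice: the XXZ overlaps of refs.~\cite{Weston,AKT} and the corner free
energies of ref.~\cite{VJ}. The new step is to propagate the continuum boundary
state through an arbitrary angle and to form a ratio from which the cutoff
drops out.

As in SJ, ``exact'' is meant in the sense of integrable field theory. The
free-field representation is a standard tool, but it has not been constructed
rigorously, and our derivation is not a mathematical proof. The published
results on which it rests are listed in Section 3.

Section 2 defines the corner and curvature terms and expresses them through the
sine-Gordon theory in a wedge, which is solved in Section 3. The results for the
plasma are collected in Section 4. They are compared with direct calculations at
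high temperature in Section 5, at $\beta=2$ in Section 6, and at large potential
in Section 7.

\section{Mapping}
The plasma fills a domain $D$ bounded by a grounded ideal conductor. The
fugacities are $z_\pm=z{\rm e}^{\pm\beta\varphi}$, and the charges interact
through $2\pi$ times the Dirichlet Green function of $-\Delta$ in $D$. Writing
this function as the covariance of a Gaussian field and summing over the
particle numbers, as in Section 2 of SJ, one finds
\begin{equation}\label{map}
{\rm e}^{-\beta\Omega}=\frac1{{\cal Z}_0}\int{\cal D}\phi\,
\exp\int_D\rd^2r\left[-\tfrac12(\nabla\phi)^2
+2\bar z\cos(\sqrt{2\pi\beta}\,\phi)\right].
\end{equation}
Here $\Omega$ is the grand potential, $\bar z$ is the fugacity renormalized by
the self-energy, and $\phi=\phi_0=-\ri\sqrt{\beta/2\pi}\,\varphi$ on
$\partial D$. The free-field normalization ${\cal Z}_0$ does not depend on
$\varphi$. We use the parameters
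\begin{equation}\label{par}
q=\frac{\beta}{4-\beta},\qquad
\xi=\frac{4\pi\phi_0}{\sqrt{2\pi\beta}}=-2\ri\varphi,\qquad
\eta=\ri q\xi=\frac{2\beta\varphi}{4-\beta},
\end{equation}
and, like SJ, we reach real $\varphi$ by analytic continuation from small real
$\xi$. In terms of the soliton mass $M$, the result of SJ reads
\begin{equation}\label{gamma}
\beta\gamma=-\frac{M}{2\cos(\pi q/2)}
\left\{\cosh\eta-\frac12\left[1+\cos\frac{\pi q}2-\sin\frac{\pi q}2\right]\right\},
\end{equation}
and the bulk density is $n=\frac14M^2(1+q)\tan(\pi q/2)$.

Because of screening, $\varphi$ affects only a layer of finite thickness along
the electrode. The difference $\Omega(\varphi)-\Omega(0)$ at fixed $z$ is
therefore a sum of local geometric terms. When $D$ is dilated at fixed shape,
\begin{equation}\label{exp}
\beta[\Omega(\varphi)-\Omega(0)]=|\partial D|\,\beta[\gamma(\varphi)-\gamma(0)]
+\sum_jC(\theta_j,\varphi)+B(\varphi)\int\frac{\rd s}{R}+o(1).
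\end{equation}
The $\theta_j\in(0,2\pi)$ are the angles of the corners, measured inside the
plasma. The integral runs over the smooth arcs, and the radius of curvature $R$
is positive where $D$ is convex. The first-order response to the bending of a
straight wall is linear and translation invariant, so it depends only on the
total turning angle. A corner turns the wall by $\pi-\theta$, whence
\begin{equation}\label{BC}
B(\varphi)=-\partial_\theta C(\theta,\varphi)\big|_{\theta=\pi}.
\end{equation}

Let ${\cal Z}(\theta;\xi)$ be the sine-Gordon partition function of a large
wedge of angle $\theta$, with $\phi=\phi_0$ on both faces. Then
\begin{equation}\label{ratio}
{\rm e}^{-C(\theta,\varphi)}=
\frac{{\cal Z}(\theta;\xi)\,{\cal Z}(\pi;0)}{{\cal Z}(\theta;0)\,{\cal Z}(\pi;\xi)}.
\end{equation}
Any factor which depends on $\theta$ alone or on $\xi$ alone cancels in this
ratio. This removes the area term and the surface tension of the faces. It also
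removes the effect of a cutoff at the tip: there the cosine is negligible, and
$\phi_0$ can be shifted away.

\section{Sine-Gordon model in a wedge}
We take the polar angle as Euclidean time. If ${\cal K}$ generates rotations,
the full plane corresponds to ${\rm Tr}\,{\rm e}^{-2\pi{\cal K}}$ and the wedge to
\begin{equation}\label{Zw}
{\cal Z}(\theta;\xi)=\langle b_\xi|\,{\rm e}^{-\theta{\cal K}}\,|b_\xi\rangle ,
\end{equation}
where the two states describe the faces. Throughout, $\nu>0$ is the frequency
conjugate to the rapidity $\alpha$, and
\[ y=\pi\nu/4 . \]
Three known results are needed.

(i) {\it Free-field representation} \cite{Luk,BL}. The space on which
${\cal K}$ acts is that of oscillators
$[X_\nu,Y_{\nu'}]=\ri\delta(\nu-\nu')$, and
\begin{equation}
{\cal K}=\int_0^\infty\rd\nu\,\frac\nu2\,(X_\nu^2+Y_\nu^2).
\end{equation}
Up to a constant factor, the operator which creates a soliton is
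$Z(\alpha)={\rm e}^{\ri[U(\alpha)+V(\alpha)]}$, where
\begin{equation}\label{UV}
U=\int_0^\infty\rd\nu\sqrt{\frac{2w}\nu}\,Y_\nu\cos\nu\alpha,\qquad
V=\int_0^\infty\rd\nu\sqrt{\frac{2w}\nu}\,X_\nu\sin\nu\alpha,
\end{equation}
\begin{equation}
w(\nu)=\frac{\sinh2(1+q)y}{2\cosh2y\,\sinh2qy}.
\end{equation}
This is eq.~(21) of ref.~\cite{Hou} written with Hermitian variables. The
exchange of $Z(\alpha)$ and $Z(0)$ produces the soliton-soliton amplitude
$\exp[-2\ri\int_0^\infty w\sin(\nu\alpha)\,\rd\nu/\nu]$.
A cutoff at the tip makes the frequencies discrete, with a small spacing
$\epsilon$. It also introduces a zero mode, the topological charge, whose energy
vanishes with $\epsilon$. The zero mode only requires the two faces to carry the
same charge, a condition which will reappear as convergence at $\nu=0$.

(ii) {\it Reflection relations} \cite{JKKKM,Hou}. If $P(\alpha;\xi)$ is the
reflection amplitude of a soliton on the Dirichlet wall, then
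\begin{equation}\label{refl}
Z(\alpha)|b_\xi\rangle=P(\alpha;\xi)\,Z(-\alpha)|b_\xi\rangle,\qquad
\langle b_\xi|Z(-\alpha)=P(\alpha;-\xi)\,\langle b_\xi|Z(\alpha).
\end{equation}
The second relation is the mirror image of the first. The sign of $\xi$ changes
because a mirror exchanges solitons and antisolitons. These are eqs.~(11) and
(15) of ref.~\cite{Hou}, whose bra is our
$\langle b_\xi|{\rm e}^{-\pi{\cal K}}$.

(iii) {\it Reflection amplitude} \cite{GZ}. We start from the products of Gamma
functions in eqs.~(8) and (9) of ref.~\cite{MD}, where $\lambda=1/q$ and
$u=-\ri\alpha$. We insert
\[
\ln\frac{\Gamma(a+x)}{\Gamma(a-x)}=2\int_0^\infty\frac{\rd t}t
\left[x{\rm e}^{-t}-\frac{{\rm e}^{-at}\sinh xt}{1-{\rm e}^{-t}}\right]
\]
and sum the geometric series. For $|{\rm Re}\,\xi|<\pi/2$, a strip which
contains all real $\varphi$, this gives
\begin{equation}\label{P}
P(\alpha;\xi)=\pm\exp\left\{\ri\int_0^\infty\frac{\rd\nu}\nu\,(r_1-r_0)\sin\nu\alpha\right\},
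\end{equation}
\begin{equation}
r_1=\frac{\sinh(2y+q\xi\nu)}{\sinh2qy\,\cosh2y},\qquad
r_0=\frac{2\sinh3y\,\sinh(1-q)y}{\sinh qy\,\sinh4y}.
\end{equation}
Unitarity and crossing leave the overall sign free. It will be fixed below.

We now solve (\ref{refl}). The commutator
\[
[U,V]=-\ri\int_0^\infty\frac{\rd\nu}\nu\,w(\nu)\sin2\nu\alpha
=-\ri\int_0^\infty\frac{\rd\nu}\nu\,w(\nu/2)\sin\nu\alpha
\]
is a number, so that
$Z(\pm\alpha)={\rm e}^{\ri U}{\rm e}^{\pm\ri V}{\rm e}^{\pm[U,V]/2}
={\rm e}^{\pm\ri V}{\rm e}^{\ri U}{\rm e}^{\mp[U,V]/2}$.
The factor ${\rm e}^{\ri U}$ drops out of both relations, which become
\begin{equation}\label{eig}
{\rm e}^{2\ri V}|b_\xi\rangle=P(\alpha;\xi)\,{\rm e}^{-[U,V]}|b_\xi\rangle,\qquad
\langle b_\xi|{\rm e}^{-2\ri V}=P(\alpha;-\xi)\,{\rm e}^{-[U,V]}\langle b_\xi| .
\end{equation}
These hold for all $\alpha$, and the $X_\nu$ form a complete commuting set. Each
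state is therefore an eigenstate of all the $X_\nu$. The eigenvalues are
\begin{equation}\label{chi}
\chi_\nu=\frac{F(\nu;\xi)}{\sqrt{8\nu w}}\quad\mbox{(ket)},\qquad
\chi'_\nu=-\frac{F(\nu;-\xi)}{\sqrt{8\nu w}}\quad\mbox{(bra)},
\end{equation}
\begin{equation}\label{F}
F(\nu;\xi)=r_1-r_0+w(\nu/2)-2k .
\end{equation}
Since $\int_0^\infty\sin(\nu\alpha)\,\rd\nu/\nu=\frac\pi2\,{\rm sgn}\,\alpha$,
the integer $k$ accounts for both the sign in (\ref{P}) and the branch of the
logarithm. Once $k$ is chosen, the states are unique up to normalization.

For a single oscillator, Mehler's formula gives
\[
\langle\chi'|{\rm e}^{-\theta\nu(X^2+Y^2)/2}|\chi\rangle=
\frac{\exp\left\{-\frac14(\chi+\chi')^2\tanh\frac{\theta\nu}2
-\frac14(\chi-\chi')^2\coth\frac{\theta\nu}2\right\}}{\sqrt{2\pi\sinh\theta\nu}} .
\]
The denominators depend on $\theta$ only and the normalizations of the states on
$\xi$ only, so both cancel in (\ref{ratio}). Omitting them,
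\begin{equation}\label{lnZ}
-\ln{\cal Z}(\theta;\xi)=\int_0^\infty\frac{\rd\nu}{8\nu w}
\left[F_o^2\tanh\frac{\theta\nu}2+F_e^2\coth\frac{\theta\nu}2\right],
\end{equation}
where $F_e$ and $F_o$ are the parts of $F$ which are even and odd in $\xi$.

It remains to fix $k$. From (\ref{F}),
\[
F_e(0)=\frac1q-\frac{3(1-q)}{2q}+\frac{1+q}{2q}-2k=2(1-k).
\]
If $F_e(0)\ne0$, the integral (\ref{lnZ}) diverges like $\int\rd\nu/\nu^2$. This
is the signature of a jump of the field at the tip, that is, of two faces with
different topological charges. Our faces carry the same value $\phi_0$, so
$k=1$. This corresponds to $P(0;\xi)=-1$, the usual threshold value for
reflection on a half-line.

Using $\sinh3y=(2\cosh2y+1)\sinh y$, one finds
\[
w(\nu/2)-r_0-2=-\frac{\cosh2y-1+\sinh2y\coth qy}{2\cosh2y}
=-\frac{\tanh2y}{\sinh2qy}\,g(\nu),
\]
where
\begin{equation}\label{g}
g(\nu)=\frac{\cosh(1+q)y\,\cosh qy}{\cosh y}.
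\end{equation}
Consequently,
\begin{equation}\label{Feo}
F_o=\frac{\sinh q\xi\nu}{\sinh2qy},\qquad
F_e=\frac{\tanh2y}{\sinh2qy}\,[\cosh q\xi\nu-g(\nu)].
\end{equation}
The same function controls the straight wall: the curly bracket of
(\ref{gamma}) is exactly $\cosh q\xi\nu-g(\nu)$ at $\nu=\ri$, where $F_e$ has a
pole.

\section{Corner and curvature terms of the plasma}
Put $q\xi=-\ri\eta$ and
\begin{equation}
d(\nu)=\cosh2y\,\sinh2qy\,\sinh2(1+q)y .
\end{equation}
Then
\[
\frac{F_o^2}{8w}=-\frac{\cosh^22y\,\sin^2\nu\eta}{4d},\qquad
\frac{F_e^2}{8w}=\frac{\sinh^22y\,(\cos\nu\eta-g)^2}{4d}.
\]
We insert (\ref{lnZ}) into (\ref{ratio}) and combine the hyperbolic functions of
the angles $\theta$ and $\pi$. The corner term is
\begin{multline}\label{C}
C(\theta,\varphi)=\frac14\int_0^\infty\frac{\rd\nu}{\nu}\,
\frac{\sinh[(\pi-\theta)\nu/2]}{d(\nu)}
\bigg\{\frac{\cosh(\pi\nu/2)}{\cosh(\theta\nu/2)}\,\sin^2\nu\eta\\
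+\frac{\sinh(\pi\nu/2)}{\sinh(\theta\nu/2)}\,
(1-\cos\nu\eta)\,[2g(\nu)-1-\cos\nu\eta]\bigg\}.
\end{multline}
The integrand is bounded at $\nu=0$ and decays at least like
$\exp\{-[\min(\theta,\pi)+\pi q/2]\nu\}$. The cutoff can thus be removed for
every angle and every real $\varphi$. As required by dimensional analysis, $C$
does not depend on the density. Since $g\ge1$, it has the sign of $\pi-\theta$.

At $\theta=\pi$ the curly bracket reduces to $2g(1-\cos\nu\eta)$, and
(\ref{BC}) gives the curvature coefficient
\begin{equation}\label{B}
B(\varphi)=\frac1{16}\int_0^\infty
\frac{(1-\cos\nu\eta)\,\rd\nu}
{\sinh\frac{\pi q\nu}4\,\sinh\frac{\pi(1+q)\nu}4\,
\cosh\frac{\pi\nu}4\,\cosh\frac{\pi\nu}2}.
\end{equation}

The charge of the plasma is $-\partial\Omega/\partial\varphi$. Each corner
carries the excess charge $Q_c=-\frac12(1+q)\,\partial_\eta C$. Along a smooth
arc, the charge per unit length is
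\begin{equation}\label{sigma}
\sigma=\frac{1+q}2\left[\frac{M\sinh\eta}{2\cos(\pi q/2)}
-\frac1R\,\frac{\partial B}{\partial\eta}\right]
\end{equation}
to first order in the curvature. The first term follows from SJ, and the second
is new.

The coefficient $B$ can be measured at a straight wall $x=0$. Let $n(x)$ be the
total density profile there, and let
\[ m_1(\varphi)=\int_0^\infty\rd x\,x\,[n(x)-n]. \]
The trace of the pressure tensor is fixed by the scaling dimension $\beta/2$ of
the cosine: $\beta(p_{xx}+p_{yy})=(2-\beta/2)\,n(x)$. The normal component
$p_{xx}$ is constant and equal to the bulk pressure $p$. Hence
$\beta(p_{yy}-p)=(2-\beta/2)[n(x)-n]$, whose integral over $x$ reproduces
eq.~(46) of SJ. Opening the wedge by $\rd\theta$ amounts to inserting a thin
sector along the $x$ axis, which changes $\Omega$ by
$-\rd\theta\int x\,p_{yy}\,\rd x$. Therefore
\begin{equation}\label{m1}
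B(\varphi)=(2-\beta/2)\,[m_1(\varphi)-m_1(0)].
\end{equation}

Two further results follow from (\ref{C}) and (\ref{m1}). First, a very sharp
wedge is locally a slab. Let $W(L;\varphi)$ be $\beta$ times the interaction
grand potential per unit length of two parallel electrodes a distance $L$ apart.
The limit of $\theta C$ as $\theta\to0$ gives the sum rule
\begin{multline}\label{slab}
\int_0^\infty\rd L\,[W(L;\varphi)-W(L;0)]\\
=\frac12\int_0^\infty\frac{\rd\nu}{\nu^2}\,\frac{\sinh^22y}{d}\,
\left[(\cos\nu\eta-g)^2-(1-g)^2\right].
\end{multline}
Second, differentiating (\ref{lnZ}) itself at $\theta=\pi$, one can write
(\ref{m1}) as
\begin{equation}\label{c0}
(2-\beta/2)\,m_1(\varphi)=c_0+\frac18\int_0^\infty\rd\nu\,
\frac{1-2g\cos\nu\eta+g^2}{d},
\end{equation}
where $c_0$ does not depend on $\varphi$. Our method does not determine $c_0$.
The fluctuation energy $\frac\nu2\coth\pi\nu$ of each oscillator is the same in
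the half-plane as in the plane, which suggests that $c_0$ comes only from the
region near the tip, where the field is free. We {\it conjecture} that
$c_0=1/(8\pi)$ for all $\beta$. This value is found below at both ends of the
stability range; no other result relies on it.

\section{High-temperature expansion}
The calculations of this section and of the next two make no use of the
oscillator representation. Let $\kappa^2=2\pi\beta n$.

{\it Linear theory, arbitrary angle.} In the Debye-H\"uckel approximation,
$\beta[\Omega(\varphi)-\Omega(0)]$ is $-\beta\varphi^2/(4\pi)$ times the outward
flux of the function $u$ which obeys $\Delta u=\kappa^2u$ in $D$ and equals $1$
on the electrode. In the wedge $|\omega|<\theta/2$,
\[
u(r,\omega)=\frac2\pi\int_0^\infty\rd\nu\,\cosh\frac{\pi\nu}2\,
\frac{\cosh\nu\omega}{\cosh(\theta\nu/2)}\,K_{\ri\nu}(\kappa r).
\]
We subtract the flux at $\theta=\pi$ and use
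$\int_0^\infty K_{\ri\nu}(r)\,\rd r/r=\pi/[2\nu\sinh(\pi\nu/2)]$, understood as
a limit of Mellin transforms. This gives
\begin{equation}\label{DH}
C=\frac{\beta\varphi^2}{2\pi}\int_0^\infty\rd\nu\,
\frac{\sinh[(\pi-\theta)\nu/2]}{\sinh(\pi\nu/2)\cosh(\theta\nu/2)},
\end{equation}
the function of $\theta$ known from the heat content of polygons \cite{BS}. In
(\ref{C}), as $\beta\to0$ at fixed $\varphi$, one has $g\to1$,
$d\simeq\frac14\pi q\nu\sinh\pi\nu$ and $\eta^2/q\simeq\beta\varphi^2$. Only the
first term of the curly bracket survives, and it gives (\ref{DH}).

{\it Nonlinear mean field.} Let $\beta\to0$ with $\psi_0=\beta\varphi$ fixed.
The reduced potential at a straight wall obeys $\psi'=-2\kappa\sinh(\psi/2)$
with $\psi(0)=\psi_0$, and $n(x)-n=\psi'^2/(4\pi\beta)$. Since
$\int_x^\infty\psi'^2\,\rd x'=4\kappa[\cosh(\psi/2)-1]$, eq.~(\ref{m1}) gives
\begin{equation}\label{PB}
B=\frac1{\pi\beta}\int_0^{\psi_0}\tanh\frac\psi4\,\rd\psi
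=\frac4{\pi\beta}\ln\cosh\frac{\beta\varphi}4 ,
\end{equation}
which is the known Poisson-Boltzmann curvature correction \cite{OHW}. The same
limit of (\ref{B}) is
\[
\frac1{\pi q}\int_0^\infty\frac{1-\cos\nu\eta}{\nu\sinh\pi\nu}\,\rd\nu
=\frac1{\pi q}\ln\cosh\frac\eta2 ,
\]
and the two agree.

{\it First correction to mean field.} To order $\varphi^2$ and to first relative
order in $q$, eq.~(\ref{B}) becomes
\[
B=\frac{8\eta^2}{\pi^3q}\int_0^\infty\frac{y\,(1-qy\coth y)}{\sinh4y}\,\rd y
=\frac{\eta^2}{8\pi q}\left[1-q\left(\frac83-\frac\pi2\right)\right].
\]
With $\eta^2/q=\beta\varphi^2(1+q)$, this is
\begin{equation}\label{loop}
B=\frac{\beta\varphi^2}{8\pi}
\left[1+\left(\frac\pi8-\frac5{12}\right)\beta+O(\beta^2)\right]+O(\varphi^4).
\end{equation}
The renormalized Mayer expansion of the density profile, worked out in the
Appendix, gives
\begin{equation}\label{Mayer}
m_1(\varphi)-m_1(0)=\frac{\beta\varphi^2}{16\pi}
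\left[1+\left(\frac\pi8-\frac16\right)\beta+O(\beta^2)\right]+O(\varphi^4).
\end{equation}
Multiplying by $2-\beta/2$, we recover (\ref{loop}).

Finally, at $\varphi=0$ the lowest-order profile is
$n(x)-n=\frac12n\beta K_0(2\kappa x)$, so that $m_1(0)\to1/(16\pi)$. The
integral in (\ref{c0}) is then $O(q)$, and $c_0\to1/(8\pi)$ as $\beta\to0$.

\section{Collapse point}
The surface tension diverges as $\beta\to2$, but $C$ and $B$ stay finite. At
this point $q=1$, $\eta=2\varphi$, $g=\cosh(\pi\nu/2)$ and
$d=\frac12\sinh^2\pi\nu$. The plasma is equivalent to free fermions of mass
$m=2\pi z$, and both terms can be tested at arbitrary potential.

{\it Curvature.} The density profile is known \cite{CJ}; we use it in the
corrected form given in eq.~(68) of SJ. Summed over the two species, it reads
\[
n(x)-n=\frac{m^2}\pi\int_0^\infty\rd t
\left[\cosh t\,\frac{\cosh t\cosh\eta+1}{\cosh t+\cosh\eta}-1\right]
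{\rm e}^{-2mx\cosh t}.
\]
We integrate over $x$, decompose into partial fractions and use
$\int_0^\infty\rd t/(\cosh t+\cosh\eta)=\eta/\sinh\eta$. The result is
\begin{equation}\label{ff}
m_1=\frac1{4\pi}\left[\eta\tanh\eta+\frac\pi{2\cosh\eta}-1\right].
\end{equation}
On the other hand, (\ref{B}) becomes
\begin{align*}
B&=\frac18\int_0^\infty\rd\nu\,(1-\cos\nu\eta)
\left[\frac{\cosh(\pi\nu/2)}{\sinh^2(\pi\nu/2)}-\frac1{\cosh(\pi\nu/2)}\right]\\
&=\frac1{4\pi}\left[\eta\tanh\eta+\frac\pi2\left(\frac1{\cosh\eta}-1\right)\right],
\end{align*}
which is $m_1(\varphi)-m_1(0)$, as (\ref{m1}) requires. At $\varphi=0$,
(\ref{ff}) equals $(\pi-2)/(8\pi)$ and the integral term of (\ref{c0}) equals
$(\pi-3)/(8\pi)$. Thus $c_0=1/(8\pi)$ at $\beta=2$ also.

{\it Sharp wedge.} For free fermions between two walls \cite{LMSS},
\[
W=-\frac m{2\pi}\int_{-\infty}^\infty\rd t\,\cosh t\,
\ln\left(1+A\,{\rm e}^{-2mL\cosh t}\right),\qquad
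A=\frac{\cosh t-\cosh\eta}{\cosh t+\cosh\eta},
\]
where $-A$ is the product of the two reflection amplitudes at rapidity
$t+\ri\pi/2$. Hence
$I(\eta)=\int_0^\infty W\,\rd L=\frac1{4\pi}\int_{-\infty}^\infty{\rm Li}_2(-A)\,\rd t$.
Differentiating and integrating by parts,
\[
I'=\frac1{2\pi}\int_0^\infty\rd t\,
\ln\left|\frac{\sinh t+\sinh\eta}{\sinh t-\sinh\eta}\right|
\left[\tanh t-\frac{\sinh t}{\cosh t+\cosh\eta}\right].
\]
We differentiate once more and integrate by parts the term which still contains
the logarithm. The principal values cancel, leaving
\begin{equation}\label{I2}
I''=\frac1\pi\int_0^\infty\frac{\rd t}{\cosh t\,(\cosh t+\cosh\eta)}
=\frac1{2\cosh\eta}-\frac{2\eta}{\pi\sinh2\eta}.
\end{equation}
The second derivative of the right-hand side of (\ref{slab}) is
\[
\frac12\int_0^\infty\rd\nu\left[\frac{\cos\nu\eta}{\cosh(\pi\nu/2)}
-\frac{\cos2\nu\eta}{\cosh^2(\pi\nu/2)}\right],
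\]
which equals (\ref{I2}). Both sides of (\ref{slab}) are even in $\eta$ and
vanish at $\eta=0$, so they coincide.

\section{Large potential}
For $|\eta|\to\infty$, the integral (\ref{C}) is dominated by small $\nu$:
\[
C\simeq\frac{\pi-\theta}{2\pi^2q(1+q)}\int_0^\infty\frac{\rd\nu}{\nu^2}
\left[\sin^2\nu\eta+\frac\pi\theta(1-\cos\nu\eta)^2\right].
\]
The integrals of $\sin^2\nu\eta/\nu^2$ and of $(1-\cos\nu\eta)^2/\nu^2$ both
equal $\pi|\eta|/2$. Therefore
\begin{equation}\label{large}
C=\frac{|\eta|}{4q(1+q)}\left(\frac\pi\theta-\frac\theta\pi\right)+O(1).
\end{equation}
The charge of a corner saturates, while the charge per unit length grows
exponentially:
\begin{equation}
\lim_{\varphi\to+\infty}Q_c=\frac{4-\beta}{8\beta}
\left(\frac\theta\pi-\frac\pi\theta\right).
\end{equation}

A scaling argument gives (\ref{large}) independently, for all $\beta$ and
$\theta$. For $\varphi\to+\infty$ the double layer has two lengths,
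$\ell_+=z_+^{-2/(4-\beta)}$ and $\ell=z^{-2/(4-\beta)}$, with
$\ell/\ell_+={\rm e}^\eta$. At distances from the tip below $\ell_+$ the field
is free, with central charge $c=1$. Between $\ell_+$ and $\ell$ only the positive
charges matter, so only one exponential of the cosine is present. This is the
Liouville theory with imaginary coupling, in which that exponential, of dimension
$\beta/2$, is made marginal by a background charge. Its central charge is
\[
c_L=1-\frac{3(4-\beta)^2}{2\beta}=1-\frac6{q(1+q)};
\]
the same value appears in ref.~\cite{Li}. A corner contributes
$(c/24)(\theta/\pi-\pi/\theta)$ to the free energy per unit of $\ln r$
\cite{CP}. Switching on the potential replaces $c=1$ by $c_L$ over a range
$\eta$ of $\ln r$. Hence
$C\simeq\frac1{24}(c_L-1)(\theta/\pi-\pi/\theta)\,\eta$, which is
(\ref{large}).

\section{Conclusion}
For the 2D two-component plasma at an ideal conductor, the dependence of the
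grand potential on the applied potential was known exactly at the order of the
electrode length. Eqs.~(\ref{exp}), (\ref{C}) and (\ref{B}) extend it to order
unity, for an electrode of any piecewise smooth shape and for all $\beta<2$.
They give the excess charge of a corner, the curvature correction (\ref{sigma})
to the charge-potential relation, and the sum rules (\ref{m1}) and (\ref{slab}).
The formulas contain no adjustable constant, and they agree with the six direct
calculations of Sections 5--7.

The $\varphi$-independent constant in the grand potential cancels in the ratio
(\ref{ratio}) and has not been computed here. It does not affect the charge or
the capacity. The related constant $c_0$ in (\ref{c0}) is established only for
$\beta\to0$ and at $\beta=2$.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}
Here we derive (\ref{Mayer}). Lengths are in units of $1/\kappa$, so that
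$n\beta=1/(2\pi)$. Let $G(1,2)=K_0(r_{12})-K_0(r^*_{12})$, where $r^*_{12}$ is
the distance from point 1 to the image of point 2. We use eqs.~(63) and (A2) of
SJ, keeping in the density perturbation the term $n\psi^2/2$ induced by the
potential. To order $\varphi^2$ and to relative order $\beta$,
\begin{equation}\label{A1}
n(x;\varphi)-n(x;0)=\frac n2\,\psi^2(x)\left[1+\frac\beta2K_0(2x)\right]
+\frac{n^2\beta^2}4\int\rd2\;G^2(1,2)\,\psi^2(x_2),
\end{equation}
where point 1 is at distance $x$ from the wall. The Poisson equation is
\[
\psi''=\left[1+\frac\beta2K_0(2x)\right]\psi,\qquad\psi(0)=\psi_0=\beta\varphi .
\]
We compute the first moment of (\ref{A1}) in units of $n\psi_0^2$, using
$\int_0^\infty s\,{\rm e}^{-s}K_0(s)\,\rd s=1/3$ and
$\int_0^\infty s^2{\rm e}^{-s}K_0(s)\,\rd s=4/15$.

The lowest order, $\psi=\psi_0{\rm e}^{-x}$, gives $1/8$. The explicit $K_0$ term
in (\ref{A1}) gives $\beta/48$.

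The correction $\delta\psi$ obeys
$\delta\psi''-\delta\psi=\frac\beta2\psi_0{\rm e}^{-x}K_0(2x)$ and vanishes at
the wall. The function $v=-\frac14(x^2+x){\rm e}^{-x}$ obeys
$v''-v=x{\rm e}^{-x}$ and also vanishes there. By Green's identity, the
contribution of $\delta\psi$ is
\[
\frac1{\psi_0}\int_0^\infty x\,{\rm e}^{-x}\delta\psi\,\rd x
=\frac\beta2\int_0^\infty v\,{\rm e}^{-x}K_0(2x)\,\rd x=-\frac{7\beta}{480}.
\]

For the last term of (\ref{A1}), put $x_2=a$. The Fourier transform of $G$ along
the wall, at wave number $l$, is
$(\pi/\rho)({\rm e}^{-\rho|x_1-a|}-{\rm e}^{-\rho(x_1+a)})$ with
$\rho=\sqrt{1+l^2}$. Parseval's formula gives
\begin{equation}
J(a)=\int\rd1\;x_1G^2(1,2)=\frac\pi2\int_{-\infty}^\infty\frac{\rd l}{\rho^2}
\left[\frac a\rho-\left(a^2+\frac a\rho\right){\rm e}^{-2\rho a}\right].
\end{equation}
With $\rho=\cosh t$,
\begin{align*}
\int_0^\infty{\rm e}^{-2a}J(a)\,\rd a
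&=\frac\pi4-\frac\pi4\int_0^\infty\rd t
\left[\frac1{\rho^2}-\frac1\rho+\frac1{\rho+1}-\frac1{(\rho+1)^3}\right]\\
&=\frac\pi4\left(\frac\pi2-\frac{13}{15}\right).
\end{align*}
The prefactor is $n\beta^2/4=\beta/(8\pi)$, so this term contributes
$\beta(\pi/64-13/480)$.

The four contributions add up to $\frac18[1+(\pi/8-1/6)\beta]$. Since
$n\psi_0^2=\beta\varphi^2/(2\pi)$, this is (\ref{Mayer}).

\begin{thebibliography}{99}
\bibitem{ST} L. \v Samaj and I. Trav\v enec, J. Stat. Phys. {\bf 101}, 713 (2000).
\bibitem{SJ} L. \v Samaj and B. Jancovici, J. Stat. Phys. {\bf 103}, 717 (2001);
cond-mat/0010359.
\bibitem{S01} L. \v Samaj, J. Stat. Phys. {\bf 103}, 737 (2001); cond-mat/0101044.
\bibitem{BPT} Z. Bajnok, L. Palla and G. Tak\'acs, Nucl. Phys. B {\bf 622}, 565
(2002); hep-th/0108157.
\bibitem{SB} L. \v Samaj and Z. Bajnok, Phys. Rev. E {\bf 72}, 061503 (2005);
cond-mat/0508410.
\bibitem{CP} J. L. Cardy and I. Peschel, Nucl. Phys. B {\bf 300}, 377 (1988).
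\bibitem{JT} B. Jancovici and G. T\'ellez, J. Stat. Phys. {\bf 82}, 609 (1996).
\bibitem{Li} T. Li, {\it Logarithmic corner corrections in a two-dimensional
Coulomb gas}, arXiv:2612.47908.
\bibitem{Dup} B. Duplantier, Physica A {\bf 168}, 179 (1990);
Phys. Rev. Lett. {\bf 66}, 1555 (1991).
\bibitem{BS} M. van den Berg and S. Srisatkunarajah, Probab. Theory Relat. Fields
{\bf 86}, 41 (1990).
\bibitem{OHW} H. Ohshima, T. W. Healy and L. R. White, J. Colloid Interface Sci.
{\bf 90}, 17 (1982).
\bibitem{CJ} F. Cornu and B. Jancovici, J. Chem. Phys. {\bf 90}, 2444 (1989).
\bibitem{Baxter} R. J. Baxter, {\it Exactly Solved Models in Statistical
Mechanics} (Academic Press, London, 1982).
\bibitem{Luk} S. Lukyanov, Commun. Math. Phys. {\bf 167}, 183 (1995);
Mod. Phys. Lett. A {\bf 12}, 2543 (1997), hep-th/9703190.
\bibitem{BL} V. Brazhnikov and S. Lukyanov, Nucl. Phys. B {\bf 512}, 616 (1998);
hep-th/9707091.
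\bibitem{JKKKM} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa,
Nucl. Phys. B {\bf 441}, 437 (1995).
\bibitem{Hou} B.-Y. Hou, K.-J. Shi, Y.-S. Wang and W.-L. Yang,
{\it Bosonization of quantum sine-Gordon field with boundary}, hep-th/9905197.
\bibitem{Weston} R. Weston, arXiv:1110.2032 and arXiv:1203.2326.
\bibitem{AKT} C. Abetian, N. Kitanine and V. Terras, {\it Boundary overlap in the
open XXZ spin chain}, arXiv:2409.15194.
\bibitem{VJ} E. Vernier and J. L. Jacobsen, J. Phys. A {\bf 45}, 045003 (2012).
\bibitem{GZ} S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 9},
3841 (1994).
\bibitem{MD} P. Mattsson and P. Dorey, J. Phys. A {\bf 33}, 9065 (2000);
hep-th/0008071.
\bibitem{LMSS} A. LeClair, G. Mussardo, H. Saleur and S. Skorik, Nucl. Phys. B
{\bf 453}, 581 (1995).
\end{thebibliography}

\end{document}
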